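\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\con}{\mathfrak c}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\title[Lipschitz embeddings of WCG spaces into $\ell_\infty$]
{Weakly compactly generated spaces of density continuum Lipschitz embed into $\ell_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

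\begin{document}

\begin{abstract}
Every weakly compactly generated Banach space of density at most continuum, and so every
reflexive space of such density, is shown to embed into $\ell_\infty$ with Lipschitz
distortion~$3$. The constant is optimal. This settles a question left open by Kalton, who had
treated spaces with an unconditional basis. We also embed weakly compactly generated spaces of
density less than $\omega_\omega$ into $c_0(I)$, and we show that the first result fails for
weakly Lindel\"of determined spaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a real Banach space, let $\Lip_0(X)$ be the space of Lipschitz functions $X\to\R$
vanishing at~$0$, and let $\cF(X)$ be its canonical predual, the Lipschitz-free space over~$X$.
Each of the following conditions says, in its own way, that countably many real coordinates are
enough to describe~$X$:
\begin{itemize}
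\item[(a)] $X$ is isomorphic to a subspace of $\ell_\infty$;
\item[(b)] $X$ Lipschitz embeds into $\ell_\infty$;
\item[(c)] $\cF(X)$ is isomorphic to a subspace of $\ell_\infty$;
\item[(d)] $\Lip_0(X)$ is $w^*$-separable;
\item[(e)] the density of $X$ is at most $\con$.
\end{itemize}
They are related by
\begin{center}
(a) $\Longrightarrow$ (b) $\Longleftrightarrow$ (c) $\Longrightarrow$ (d) $\Longrightarrow$ (e),
\end{center}
where (b)$\Rightarrow$(c) comes from \cite[Proposition~5.1]{Kal}. Aharoni and
Lindenstrauss~\cite{AL} found that $c_0(\con)$ satisfies~(b), although it fails~(a).
Kalton~\cite{Kal} proved that (b) fails for $C[0,\omega_1]$. On the other hand, Candido, C\'uth
and Vejnar~\cite{CCV} obtained (e)$\Rightarrow$(d) for all spaces with a projectional skeleton.
That class contains $C[0,\omega_1]$ and all weakly compactly generated (WCG) spaces.

For a WCG space, condition~(a) amounts to separability and (d) amounts to~(e), so it is the
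position of~(b) that has to be determined. Kalton \cite[Theorem~5.4]{Kal} established
(e)$\Rightarrow$(b) for spaces with an unconditional basis. His work left open whether this
implication holds for all reflexive spaces or, more generally, for all WCG spaces; we refer
to~\cite{GLZ} for a survey of the area.

We show in Section~\ref{embedding} that the answer is affirmative, even in the larger class of
weakly countably determined (WCD) spaces. The embedding has distortion~$3$, and no smaller
constant works for all renormings of $\ell_2(\omega_1)$ (Theorem~\ref{main}).

The method resembles that of Avil\'es, Plebanek and Rodr\'iguez~\cite{APR}, who constructed a countable
separating family of measures on a certain compact space. They label continuum many generators
by an independent family of subsets of~$\N$. A finite set of generators is fixed first, the
finitely many generators that interfere with it are identified afterwards, and independence
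provides an integer that keeps the former and discards the latter. Only the contribution of
subsets of the initial set then remains, and in~\cite{APR} it is controlled by taking that set
minimal. Our proof has a similar shape, with distance functions in place of measures. Since we need a
uniform lower bound, and not just separation, we control the subsets by a three-term estimate
(Lemma~\ref{three}). Coding an index set of size~$\con$ by countable data is also behind the
embeddings in \cite{AL} and~\cite{Kal}.

Section~\ref{further} deals with another target space and with a wider class of domains.
H\'ajek, Johanis and Schlumprecht~\cite{HJS}, building on work of Avart, Komj\'ath and
R\"odl~\cite{AKR}, proved that $L_p(\mu)$, $1\le p<\infty$, Lipschitz embeds into some $c_0(I)$
exactly when its density is less than~$\omega_\omega$. We extend the positive half of this result
to all WCD spaces (Theorem~\ref{czero}). We then turn to weakly Lindel\"of determined (WLD)
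spaces. In ZFC there is one of density~$\con$ that fails~(b) (Theorem~\ref{wld}), while under
Martin's axiom all those of density less than~$\con$ satisfy~(b) (Theorem~\ref{ma}).

\subsection*{Terminology}

We put $[n]=\{1,\dots,n\}$. The density of $X$ is denoted by $\dens X$ and its closed unit ball
by~$B_X$. We say that $X$ \emph{embeds into $Y$ with distortion~$D$} if there is a map
$f:X\to Y$ such that
\[
  \frac1D\|x-y\|\le\|f(x)-f(y)\|\le\|x-y\|\quad\mbox{for all }x,y\in X,
\]
and that $X$ \emph{Lipschitz embeds} into $Y$ if this happens for some~$D$. A map $f$ is a
\emph{uniform embedding} if it is injective and both $f$ and $f^{-1}$ are uniformly continuous.
It is a \emph{coarse embedding} if
$\rho_1(\|x-y\|)\le\|f(x)-f(y)\|\le\rho_2(\|x-y\|)$ for some nondecreasing unbounded functions
$\rho_1,\rho_2:[0,\infty)\to[0,\infty)$.

The space $X$ is WCG if it has a linearly dense weakly compact subset. It is WCD (or a Va\v{s}\'ak
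space) if there are $w^*$-compact sets $K_m\sub X^{**}$, $m\in\N$, such that for any $x\in X$ and
$x^{**}\in X^{**}\sm X$ some $K_m$ contains $x$ and omits~$x^{**}$. It is WLD if there is a linearly
dense set $\Gamma\sub B_X$ such that each $x^*\in X^*$ vanishes at all but countably many points
of~$\Gamma$. Reflexive spaces are WCG, subspaces of WCG spaces are WCD, and WCD spaces are WLD;
see \cite{FGMZ,HMVZ}.

A family $\{N_\gamma:\gamma\in\Gamma\}$ of subsets of $\N$ is \emph{independent} if
$\bigcap_{\gamma\in A}N_\gamma\sm\bigcup_{\gamma\in B}N_\gamma$ is nonempty for all disjoint finite
sets $A,B\sub\Gamma$. Such a family exists whenever $|\Gamma|\le\con$ (see e.g.\
\cite[Chapter~7]{Jech}).

\section{The embedding}\label{embedding}

Let $\Gamma$ be a linearly dense subset of $B_X$. For $s=(s_1,\dots,s_n)\in\Gamma^n$ (repetitions
are allowed) and $a\in\R^n$ we write
\[
  a\cdot s:=\sum_{i=1}^n a_is_i,\qquad \|a\|_s:=\|a\cdot s\|,\qquad |a|:=\sum_{i=1}^n|a_i|.
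\]
Thus $\|\cdot\|_s$ is a seminorm on~$\R^n$. For $r\sub[n]$, the projection $P_r:\R^n\to\R^n$ keeps
the coordinates in~$r$ and replaces the others by~$0$. Our goal in this section is:

\begin{theo}\label{main}
Every WCD space of density at most $\con$ embeds into $\ell_\infty$ with distortion~$3$. There is a
space isomorphic to $\ell_2(\omega_1)$ which does not embed into $\ell_\infty$ with any distortion
$D<3$.
\end{theo}

The only property of WCD spaces that we use is the following one, due to Fabian, Godefroy,
Montesinos and Zizler~\cite{FGMZ}. For a WCG space one can take $\Gamma_m=\Gamma$ for all~$m$.

\begin{fact}\label{inner}
If $X$ is WCD, then there are a linearly dense set $\Gamma\sub B_X$ and sets $\Gamma_m\sub\Gamma$,
$m\in\N$, with this property: for every $x^*\in B_{X^*}$, $\eps>0$ and $\gamma\in\Gamma$ there is $m$
such that $\gamma\in\Gamma_m$ and $\{\gamma'\in\Gamma_m:|x^*(\gamma')|>\eps\}$ is finite.
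\end{fact}

When $X$ is WCD we always take $\Gamma$ as in Fact~\ref{inner}. Passing to a dense subset, we
assume that $|\Gamma|\le\dens X$. We also assume, as we may, that the family $\{\Gamma_m:m\in\N\}$
is closed under finite intersections. Then:
\begin{itemize}
\item[($\star$)] for every finite $\Phi\sub B_{X^*}$, every $\eps>0$ and every $\gamma\in\Gamma$
there is $m$ such that $\gamma\in\Gamma_m$ and the set
\[
  E(m,\Phi,\eps):=\{\gamma'\in\Gamma_m:\ |\phi(\gamma')|>\eps\mbox{ for some }\phi\in\Phi\}
\]
is finite.
\end{itemize}

The next notions make sense for any linearly dense $\Gamma\sub B_X$. Let $t\sub\Gamma$ be finite
and $\eps>0$. As $[-1,1]^t$ is totally bounded, we can fix a finite set $\Phi(t,\eps)\sub B_{X^*}$
such that every $x^*\in B_{X^*}$ is within~$\eps$, uniformly on~$t$, of some member
of~$\Phi(t,\eps)$. By the Hahn--Banach theorem,
\begin{equation}\label{norming}
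  \|v\|\le\max_{\phi\in\Phi(t,\eps)}\phi(v)+\eps\sum_i|a_i|
  \quad\mbox{if }v=\sum_ia_i\gamma_i\mbox{ with all }\gamma_i\in t.
\end{equation}
For $s\in\Gamma^n$ we abbreviate $\Phi(\{s_1,\dots,s_n\},\eps)$ to $\Phi(s,\eps)$.

\begin{defi}
A set $C\sub\Gamma^n$ is \emph{$\eps$-free} if $|\phi(s'_i)|\le\eps$ whenever $s,s'\in C$,
$\phi\in\Phi(s,\eps)$ and $i\in[n]$ satisfies $s'_i\neq s_i$.
\end{defi}

The next lemma uses an independent family, as does~\cite{APR}.

\begin{lem}\label{coding}
Suppose that $X$ is WCD and $\dens X\le\con$. Then, for every $n\in\N$ and $\eps>0$, the set
$\Gamma^n$ is a countable union of $\eps$-free sets.
\end{lem}
\begin{proof}
Take an independent family $\{N_\gamma:\gamma\in\Gamma\}$. Given $s\in\Gamma^n$ and $i\in[n]$, use
($\star$) to find $m_i(s)$ such that $s_i\in\Gamma_{m_i(s)}$ and the set
\[
  t_i(s):=E\bigl(m_i(s),\Phi(s,\eps),\eps\bigr)\sm\{s_i\}
\]
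is finite. By independence we can pick
\[
  p_i(s)\in N_{s_i}\sm\bigcup_{\gamma\in t_i(s)}N_\gamma.
\]
Partition $\Gamma^n$ according to the values of the $2n$ integers $m_i(s)$, $p_i(s)$. Let $s,s'$ lie
in the same piece and suppose that $s'_i\ne s_i$. Since $p_i(s)=p_i(s')\in N_{s'_i}$, we have
$s'_i\notin t_i(s)$. On the other hand, $s'_i\in\Gamma_{m_i(s')}=\Gamma_{m_i(s)}$. Hence
$|\phi(s'_i)|\le\eps$ for all $\phi\in\Phi(s,\eps)$.
\end{proof}

Two members of an $\eps$-free set may agree on a set of positions over which we have no control.
The following estimate is valid whatever that set is.

\begin{lem}\label{three}
Let $\{s,s'\}\sub\Gamma^n$ be $\eps$-free and suppose that
\begin{equation}\label{close}
  \|c\|_s\le\|c\|_{s'}+\eps|c|\quad\mbox{for all }c\in\R^n.
\end{equation}
Then, for all $a,b\in\R^n$,
\[
  \|a\cdot s-b\cdot s\|\le3\,\|a\cdot s'-b\cdot s\|+9\eps(|a|+|b|).
\]
\end{lem}
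\begin{proof}
Let $r:=\{i\in[n]:s_i=s'_i\}$. For any $c,d\in\R^n$ we have
\[
  (d-P_rc)\cdot s=d\cdot s-c\cdot s'+\sum_{i\notin r}c_is'_i.
\]
By $\eps$-freeness, each $\phi\in\Phi(s,\eps)$ is at most $\eps|c|$ on the last sum.
So \eqref{norming} gives
\begin{equation}\label{basic}
  \|d-P_rc\|_s\le\|d\cdot s-c\cdot s'\|+2\eps(|c|+|d|).
\end{equation}
The same inequality holds with $s$ and $s'$ interchanged.

Put $\delta:=\|a\cdot s'-b\cdot s\|$ and $L:=|a|+|b|$. From \eqref{basic} and its symmetric version
we get
\[
  \|b-P_ra\|_s\le\delta+2\eps L\quad\mbox{and}\quad\|a-P_rb\|_{s'}\le\delta+2\eps L.
\]
We use the second of these inequalities twice. Combined with~\eqref{close}, it yields
\[
  \|a-P_rb\|_s\le\delta+3\eps L.
\]
Combined with~\eqref{basic} for $d=0$ and $c=a-P_rb$, it yields
\[
  \|P_ra-P_rb\|_s\le\delta+4\eps L.
\]
Since $a-b=(a-P_rb)-(P_ra-P_rb)-(b-P_ra)$, we conclude that $\|a-b\|_s\le3\delta+9\eps L$.
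\end{proof}

\begin{lem}\label{criterion}
Let $X$ be any Banach space and let $\Gamma\sub B_X$ be linearly dense. Suppose that $\Gamma^n$ is a
countable union of $\eps$-free sets for every $n\in\N$ and $\eps>0$. Then $X$ embeds into
$\ell_\infty$ with distortion~$3$.
\end{lem}
\begin{proof}
Fix $n\in\N$ and a rational $\eps>0$. The restrictions of the seminorms $\|\cdot\|_s$ to the compact
set $\{c\in\R^n:|c|=1\}$ belong to a separable space of continuous functions. Hence $\Gamma^n$ can
be covered by a countable family $\mathcal C(n,\eps)$ of nonempty $\eps$-free sets such that
\eqref{close} holds whenever $s,s'$ belong to the same member. For $C\in\mathcal C(n,\eps)$ and
$a\in\Q^n$, consider the $1$-Lipschitz function
\[
  g_{C,a}(x):=\dist\bigl(x,\{a\cdot s':s'\in C\}\bigr),\quad x\in X.
\]
As $n$, $\eps$, $C$ and $a$ vary, we obtain countably many functions $g_1,g_2,\dots$, and
$f(x):=(g_j(x)-g_j(0))_j$ defines a $1$-Lipschitz map $f:X\to\ell_\infty$.

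Let $x,y$ be rational linear combinations of elements of~$\Gamma$. We can write $x=a\cdot s$ and
$y=b\cdot s$ with the same $s\in\Gamma^n$ and with $a,b\in\Q^n$. Given a rational $\eps>0$, take
$C\in\mathcal C(n,\eps)$ containing~$s$. Then $g_{C,a}(x)=0$, whereas Lemma~\ref{three} shows that
\[
  g_{C,a}(y)\ge\frac13\|x-y\|-3\eps(|a|+|b|).
\]
Letting $\eps\to0$ we get $\|f(x)-f(y)\|\ge\frac13\|x-y\|$. By density, this holds for all
$x,y\in X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The first assertion follows from Lemmas~\ref{coding} and~\ref{criterion}. For the second one, equip
$Y:=\R\times\ell_2(\omega_1)$ with the norm
\[
  \|(\lambda,z)\|:=\max\Bigl\{\sup_{\alpha<\omega_1}|\lambda+z_\alpha|,\ \tfrac14\|z\|_2\Bigr\}.
\]
Every $z\in\ell_2(\omega_1)$ has a zero coordinate, so $|\lambda|\le\|(\lambda,z)\|$. It follows
that $Y$ is isomorphic to~$\ell_2(\omega_1)$. Let $(e_\alpha)$ be the unit vector basis of
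$\ell_2(\omega_1)$ and put $x_\alpha:=(-\frac12,2e_\alpha)$. Then
\[
  \|2x_\alpha\|=3\quad\mbox{and}\quad\|x_\alpha+x_\beta\|=1\quad\mbox{for }\alpha\ne\beta.
\]
Suppose that $f=(f_j):Y\to\ell_\infty$ is an embedding with distortion $D<3$. For each $\alpha$ we
have $\|f(x_\alpha)-f(-x_\alpha)\|>1$, so there are $j\in\N$, $\sigma\in\{-1,1\}$ and $q\in\Q$ with
\[
  \sigma f_j(x_\alpha)>q+1\quad\mbox{and}\quad\sigma f_j(-x_\alpha)<q.
\]
Some triple $(j,\sigma,q)$ works for two different ordinals $\alpha,\beta$. Then
\[
  \|f(x_\alpha)-f(-x_\beta)\|>1=\|x_\alpha+x_\beta\|,
\]
which is impossible because $f$ is $1$-Lipschitz.
\end{proof}

\begin{remark}
For WCD spaces, conditions (b)--(e) of the introduction are therefore equivalent. The proof also
works for any infinite cardinal~$\kappa$, if one starts from an independent family of $2^\kappa$
subsets of~$\kappa$ and allows $\kappa$ many pieces and coordinates. Thus a WCD space $X$ embeds
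into $\ell_\infty(\kappa)$ with distortion~$3$ whenever $\dens X\le2^\kappa$. This condition is
necessary, since $|\ell_\infty(\kappa)|=2^\kappa$.
\end{remark}

\section{Other targets and other domains}\label{further}

The notation of Section~\ref{embedding} remains in force.

\subsection{Embeddings into $c_0(I)$}

In this subsection $X$ is a WCD space with $\dens X\le\omega_k$, where $k\ge1$ is an integer. As
$\omega_k$ may exceed~$\con$, Lemma~\ref{coding} is not available. The following substitute needs
no cardinality assumption.

\begin{lem}\label{local}
For every $n\in\N$ and $\eps>0$ there are a countable partition of $\Gamma^n$ and finite sets
$t(u)\sub\Gamma$, $u\in\Gamma^n$, with the following property. If $u$ and $s$ belong to the same
piece, then there is $r\sub[n]$ such that $\{s_i:i\in r\}\sub t(u)$ and
\begin{equation}\label{localineq}
  \|b\cdot u-(P_ra)\cdot s\|\le\|b\cdot u-a\cdot s\|+2\eps(|a|+|b|)
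  \quad\mbox{for all }a,b\in\R^n.
\end{equation}
\end{lem}
\begin{proof}
Given $u\in\Gamma^n$, we define finite sets $t_0\sub t_1\sub\dots\sub t_{n+1}$, starting from
$t_0:=\{u_1,\dots,u_n\}$. Once $t_j$ is known, ($\star$) provides for each $i\in[n]$ an integer
$m_{ij}$ such that $u_i\in\Gamma_{m_{ij}}$ and $E(m_{ij},\Phi(t_j,\eps),\eps)$ is finite. We put
\[
  t_{j+1}:=t_j\cup\bigcup_{i\in[n]}E\bigl(m_{ij},\Phi(t_j,\eps),\eps\bigr).
\]
Let $t(u):=t_{n+1}$, and partition $\Gamma^n$ according to the matrix $(m_{ij})$ attached to~$u$.

Suppose that $s$ is in the piece of~$u$, so that $s_i\in\Gamma_{m_{ij}}$ for all $i$ and~$j$. The
$n+1$ sets $t_{j+1}\sm t_j$ built from~$u$ are pairwise disjoint, so one of them contains no term
of~$s$. Fix such a~$j$ and let $r:=\{i:s_i\in t_j\}$. If $i\notin r$, then
$s_i\in\Gamma_{m_{ij}}\sm t_{j+1}$, hence $|\phi(s_i)|\le\eps$ for all $\phi\in\Phi(t_j,\eps)$.
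The vector
\[
  b\cdot u-(P_ra)\cdot s=b\cdot u-a\cdot s+\sum_{i\notin r}a_is_i
\]
is a linear combination of elements of~$t_j$, and \eqref{localineq} follows from~\eqref{norming}.
\end{proof}

The bound on the density is used through a form of Kuratowski's characterization of the
alephs~\cite{Kur}. We include the short proof.

\begin{lem}\label{helly}
One can assign to each finite $A\sub\Gamma$ a countable set $H(A)$, with $A\sub H(A)\sub\Gamma$, in
such a way that the intersection of any nonempty finite family of sets of the form $H(A)$ equals
the intersection of at most $k$ of its members.
\end{lem}
\begin{proof}
It is enough to do this for $\omega_k$ in place of~$\Gamma$, and then take traces. For
$\beta<\omega_k$ fix a bijection $h_\beta:\beta\to|\beta|$. Call $H\sub\omega_k$ \emph{closed} if
$\omega\sub H$ and
\[
  \alpha\in H\iff h_\beta(\alpha)\in H\quad\mbox{whenever }\alpha<\beta\mbox{ and }\beta\in H.
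\]
Let $H(A)$ be the least closed set containing the finite set~$A$. It is countable.

We claim that, for $j\le k$, every $A\sub\omega_j$ with $j+1$ elements contains some $\alpha$ such
that $\alpha\in H(A\sm\{\alpha\})$. This is clear for $j=0$. For $j>0$, put $\beta:=\max A$ and
$A':=h_\beta[A\sm\{\beta\}]\sub\omega_{j-1}$. By induction, there is $\alpha\in A\sm\{\beta\}$ with
$h_\beta(\alpha)\in H(A'\sm\{h_\beta(\alpha)\})$. The closed set $H(A\sm\{\alpha\})$ contains $\beta$
and $A'\sm\{h_\beta(\alpha)\}$. Hence it contains $h_\beta(\alpha)$, and so~$\alpha$. The claim
follows.

Given a nonempty finite family of closed sets, take a minimal nonempty subfamily $H_1,\dots,H_p$
with the same intersection. If $p>k$, we can choose
$\alpha_i\in\bigcap_{j\ne i}H_j\sm H_i$ for $i\le k+1$. These ordinals are distinct, and the closed
set $H_i$ contains all of them except~$\alpha_i$. This contradicts the claim.
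\end{proof}

\begin{lem}\label{centres}
There are sets $D_m\sub X$, $m\in\N$, with dense union, and maps $\pi_m:D_m\to X$ such that:
\begin{enumerate}
\item[(i)] $\|\pi_m(x)-x\|\le3k$ for every $x\in D_m$;
\item[(ii)] $\pi_m$ takes finitely many values on each subset of $D_m$ of diameter at most~$1$.
\end{enumerate}
\end{lem}
\begin{proof}
Write each $H(A)$ as an increasing union of finite sets $H_p(A)$, $p\in\N$. For $s\in\Gamma^n$ and
$r\sub[n]$, let $s[r]:=\{s_i:i\in r\}$. We fix $n\in\N$ and $a\in\Q^n$, and we choose $\eps>0$ with
$(2k+2)\eps|a|\le1$.

\smallskip
{\sc Step 1.} Say that $r\sub[n]$ is \emph{admissible} for $s\in\Gamma^n$ if
\[
  \|a-P_ra\|_s\le2+4\eps|a|\quad\mbox{and}\quad
  \|P_rc\|_s\le\|c\|_s+2\eps|c|\ \mbox{ for all }c\in\R^n.
\]
The set $[n]$ is always admissible. By Lemma~\ref{helly}, there are admissible sets
$r_1,\dots,r_k$, not necessarily distinct, such that $\bigcap_{l}H(s[r_l])\sub H(s[r])$ for every
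admissible~$r$. Put
\[
  r(s):=r_1\cap\dots\cap r_k,\qquad z(s):=(P_{r(s)}a)\cdot s.
\]
The finite set $s[r(s)]$ is contained in $\bigcap_lH(s[r_l])$, so there is $p(s)\in\N$ with
\begin{equation}\label{core}
  s[r(s)]\sub H_{p(s)}(s[r])\quad\mbox{for every $r$ admissible for $s$.}
\end{equation}

\smallskip
{\sc Step 2.} We have
\[
  a-P_{r(s)}a=\sum_{l=1}^kP_{r_1}\cdots P_{r_{l-1}}(a-P_{r_l}a).
\]
By admissibility, the seminorm $\|\cdot\|_s$ of each summand is at most
$2+4\eps|a|+2(k-1)\eps|a|\le3$. Therefore $\|a\cdot s-z(s)\|\le3k$.

\smallskip
{\sc Step 3.} Refine the partition given by Lemma~\ref{local} so that $p(s)$ is constant on each
piece. Let $C$ be a piece, let $p$ be the corresponding value, and fix $u\in C$. Take any $s\in C$
with $\|a\cdot s-a\cdot u\|\le1$, and let $r$ be as in Lemma~\ref{local}. Inequality
\eqref{localineq} with $b=a$ gives
\[
  \|a-P_ra\|_s\le\|a\cdot s-a\cdot u\|+\|a\cdot u-(P_ra)\cdot s\|\le2+4\eps|a|.
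\]
With $b=0$, and an arbitrary $c$ in place of~$a$, it gives the other requirement of Step~1. Thus
$r$ is admissible for~$s$. Since $s[r]\sub t(u)$, it follows from~\eqref{core} that
\[
  s[r(s)]\sub\bigcup_{A\sub t(u)}H_p(A).
\]
The set on the right is finite and does not depend on~$s$. As $a$ is fixed, there are only finitely
many possibilities for~$z(s)$.

\smallskip
{\sc Step 4.} Let $D:=\{a\cdot s:s\in C\}$. For $x\in D$ choose $s\in C$ with $x=a\cdot s$ and put
$\pi(x):=z(s)$. By Steps 2 and~3, the pair $(D,\pi)$ satisfies (i) and~(ii). As $n$, $a$ and $C$
vary, we get countably many such pairs, and the sets $D$ cover the rational linear span
of~$\Gamma$.
\end{proof}

The remaining passage, from covers to an embedding, is the classical one of Aharoni~\cite{Aha} and
Pelant~\cite{Pel}.

\begin{theo}\label{czero}
Let $k\ge1$ be an integer. Every WCD space of density at most $\omega_k$ embeds into
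$c_0(\omega_k)$ with distortion~$216k$.
\end{theo}
\begin{proof}
Take $D_m$ and $\pi_m$ from Lemma~\ref{centres}. For $x\in X$, let $m(x)$ be the least $m$ with
$\dist(x,D_m)<1/4$. Pick $x'\in D_{m(x)}$ with $\|x-x'\|<1/4$ and put $\pi(x):=\pi_{m(x)}(x')$. Then
$\|\pi(x)-x\|\le3k+1/4$.

Given $y\in X$, choose $m_0$ with $\dist(y,D_{m_0})<1/8$. If $\|x-y\|<1/8$, then $m(x)\le m_0$ and
$\|x'-y\|<3/8$. So $\pi$ takes finitely many values on the open ball of radius $1/8$ about~$y$.
Dilating the fibres of $\pi$ by the factor~$8$, we obtain a partition $\cU$ of $X$ into nonempty
sets of diameter at most $\Delta:=48k+4$, such that every open ball of radius~$1$ meets only
finitely many of them. In particular, $|\cU|\le\omega_k$.

Let $I$ be the set of pairs $(j,U)\in\Z\times\cU$ with $\dist(0,U)\ge2$. For $(j,U)\in I$ define the
$1$-Lipschitz function
\[
  g_{j,U}(x):=\max\{0,\ 2^j-\dist(x,2^jU)\}.
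\]
If $g_{j,U}(x)>\eta>0$, then $U$ meets the open ball of radius~$1$ about $2^{-j}x$, and
$\eta<2^j<\|x\|$. For fixed $x$ and $\eta$ this leaves finitely many pairs $(j,U)$. Hence
$g:=(g_{j,U})$ is a $1$-Lipschitz map from $X$ into~$c_0(I)$.

Let $d:=\|x-y\|>0$. By symmetry we can assume that $\|x\|\ge d/2$. Choose $j\in\Z$ with
$2^j\le d/(2\Delta+4)<2^{j+1}$, and then $U\in\cU$ containing $2^{-j}x$. Since
$\|2^{-j}x\|\ge\Delta+2$, we have $(j,U)\in I$. Moreover, $\dist(2^{-j}y,U)\ge\Delta+4$, so
$g_{j,U}(y)=0$. Consequently
\[
  \|g(x)-g(y)\|\ge g_{j,U}(x)=2^j>\frac{d}{4\Delta+8}\ge\frac{d}{216k}.\qedhere
\]
\end{proof}

\begin{remark}
The range of densities in Theorem~\ref{czero} cannot be enlarged, even for Hilbert spaces: by the
result of~\cite{HJS} quoted in the introduction, $\ell_2(\omega_\omega)$ does not Lipschitz embed
into any~$c_0(I)$.
\end{remark}

\subsection{Weakly Lindel\"of determined spaces}

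The known obstruction to embedding $C[0,\omega_1]$ comes from interlacing finite subsets
of~$\omega_1$, see \cite{PHK,Kal}. We shall reproduce it inside a tree which has no uncountable
chains.

\begin{fact}\label{tree}
There is a tree $T$ of cardinality $\con$, with no maximal elements and no uncountable chains,
having the following property. Let $u\in T$ and let $O_j\sub\{v\in T:v\ge u\}$, $j\in\N$, be upward
closed sets such that every $v\ge u$ lies below some element of each~$O_j$. Then
$\bigcap_jO_j\ne\emptyset$.
\end{fact}

One takes a stationary set $S\sub\omega_1$ with stationary complement, and orders by end-extension
the countable subsets of $S$ that are closed in~$\omega_1$. The last property in Fact~\ref{tree} is
the distributivity theorem of Baumgartner, Harrington and Kleinberg~\cite{BHK}; see also
\cite[Chapter~23]{Jech}. The use of this tree for building Corson compacta is due to
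Todor\v{c}evi\'c, see~\cite{Tod}.

Below, an \emph{$l$-chain} is a strictly increasing sequence of $l$ elements of~$T$. The next lemma
is a tree version of the classical fact that Specker graphs on $\omega_1$ are uncountably chromatic.

\begin{lem}\label{interlace}
Let $n\in\N$ and colour the $2n$-chains with countably many colours. Then there are $2n$-chains
$(t_i)$ and $(t'_i)$ of the same colour such that
\[
  t_{n+1}<t'_1<t_{n+2}<t'_2<\dots<t_{2n}<t'_n.
\]
\end{lem}
\begin{proof}
Let $\tau$ be an $l$-chain, $0\le l\le2n$, let $u\in T$ be an upper bound of~$\tau$, and let $c$ be a
colour. We define the relation ``$u$ \emph{favours} $c$ over $\tau$'' by downward induction on~$l$.
For $l=2n$ it means that $\tau$ has colour~$c$. For $l<2n$ it means that for every $v\ge u$ there
are $w\ge t>v$ such that $w$ favours $c$ over $\tau^\frown t$. In both cases the relation passes
from $u$ to all larger nodes.

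We claim that, for all $\tau$ and $u$ as above, some $u'\ge u$ favours some colour over~$\tau$. This
is trivial for $l=2n$. Suppose that it holds for length $l+1$ and fails for an $l$-chain $\tau$ and a
node~$u$. For each colour $c$, let $O_c$ be the set of all $v\ge u$ for which there are no
$w\ge t>v$ with $w$ favouring $c$ over $\tau^\frown t$. This set is upward closed. Every $u'\ge u$
lies below one of its elements, because $u'$ does not favour $c$ over~$\tau$. By Fact~\ref{tree}
there is $v\in\bigcap_cO_c$. Take any $t>v$. By the inductive hypothesis, some $w\ge t$ favours some
$c$ over $\tau^\frown t$, contrary to $v\in O_c$. The claim is proved.

In particular, some node favours some colour $c$ over the empty chain. Suppose that $u$ favours $c$
over two chains, and select one of them whose length is less than~$2n$. By definition, we can append
to it a node $t>u$ and find $w\ge t$ favouring $c$ over the extended chain. The node $w$ still
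favours $c$ over the other chain. Starting from two empty chains, we can therefore add terms in any
prescribed order, each new term being above all the previous ones. We add $t_1,\dots,t_n$, then
$t_{n+1},t'_1,\dots,t_{2n},t'_n$, and finally $t'_{n+1},\dots,t'_{2n}$. Both resulting chains have
colour~$c$.
\end{proof}

\begin{theo}\label{wld}
There is a WLD space of density $\con$ which admits neither a uniform nor a coarse embedding into
$\ell_\infty$. In particular, it does not Lipschitz embed into~$\ell_\infty$.
\end{theo}
\begin{proof}
For $t\in T$, let $e_t\in\ell_\infty(T)$ be the characteristic function of $\{u\in T:u\ge t\}$. Let
$X$ be the closed linear span of these functions. They are at mutual distance~$1$, so
$\dens X=\con$.

Fix $x^*\in X^*$ and $\eta>0$. Incomparable nodes give disjointly supported functions, so the set
$\{t:|x^*(e_t)|>\eta\}$ contains no infinite antichain. It contains no uncountable chain either.
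By the Dushnik--Miller relation $\omega_1\to(\omega_1,\omega)^2$ (see \cite[Chapter~9]{Jech}), it is
countable. Hence $X$ is WLD.

Suppose that $f=(f_j):X\to\ell_\infty$ is a uniform or a coarse embedding. In either case there are
$\delta,R,\theta>0$ such that
\begin{align*}
  \|x-y\|\le\delta&\ \Longrightarrow\ \|f(x)-f(y)\|\le\theta,\\
  \|x-y\|\ge R&\ \Longrightarrow\ \|f(x)-f(y)\|>\theta.
\end{align*}
Take $n$ with $n\delta\ge R$. For a $2n$-chain $\tau=(t_i)$ put
\[
  x_\tau:=\delta\sum_{i=1}^ne_{t_i},\qquad y_\tau:=\delta\sum_{i=1}^ne_{t_{n+i}}.
\]
Evaluation at $t_n$ shows that $\|x_\tau-y_\tau\|\ge R$. So we can colour $\tau$ by a triple
$(j,\sigma,q)\in\N\times\{-1,1\}\times\Q$ satisfying $\sigma f_j(x_\tau)>q+\theta$ and
$\sigma f_j(y_\tau)<q$.

Let $\tau=(t_i)$ and $\tau'=(t'_i)$ be given by Lemma~\ref{interlace}. They have the same colour,
hence $\|f(x_{\tau'})-f(y_\tau)\|>\theta$. But the functions $e_{t_{n+i}}-e_{t'_i}$, $i\in[n]$, are
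characteristic functions of pairwise disjoint sets, so $\|x_{\tau'}-y_\tau\|\le\delta$. This is a
contradiction.
\end{proof}

Under Martin's axiom the density of this example cannot be lowered. We use the standard consequence
of that axiom that every ccc partial order of cardinality less than $\con$ is $\sigma$-centered
(see~\cite{Weiss}).

\begin{theo}\label{ma}
Assume Martin's axiom. Then every WLD space of density less than $\con$ embeds into $\ell_\infty$
with distortion~$3$.
\end{theo}
\begin{proof}
Let $\Gamma$ be as in the definition of a WLD space, with $|\Gamma|<\con$. Fix $n\in\N$ and
$\eps>0$, and let $\mathbb P$ be the family of finite $\eps$-free subsets of~$\Gamma^n$, ordered by
reverse inclusion. Singletons belong to~$\mathbb P$, and the union of a centered subfamily of
$\mathbb P$ is $\eps$-free. In view of Lemma~\ref{criterion}, it suffices to prove that $\mathbb P$
is ccc.

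Let $p_\xi\in\mathbb P$ for $\xi<\omega_1$, and let $\Phi_\xi:=\bigcup_{s\in p_\xi}\Phi(s,\eps)$.
Passing to an uncountable subfamily, we can assume that
\[
  p_\xi=\{s^{\xi,1},\dots,s^{\xi,l}\},\qquad\Phi_\xi=\{\phi^\xi_1,\dots,\phi^\xi_q\}
\]
with $l$ and $q$ fixed, and that each of the maps $\xi\mapsto s^{\xi,j}_i$ is either constant or
injective. Let $J$ be the set of pairs $(j,i)$ for which it is injective, and put
$t_\xi:=\{s^{\xi,j}_i:(j,i)\in J\}$. A countable subset of $\Gamma$ meets $t_\xi$ for only countably
many~$\xi$. Since every functional is countably supported on~$\Gamma$, we can thin out the family
once more, by transfinite recursion, so that all members of $\Phi_\xi$ vanish on $t_\zeta$ whenever
$\xi<\zeta$.

Let $(\psi_1,\dots,\psi_q)$ be a $w^*$-cluster point of the net
$(\phi^\zeta_1,\dots,\phi^\zeta_q)_{\zeta<\omega_1}$. There is $\xi$ such that
$\psi_1,\dots,\psi_q$ vanish on~$t_\xi$. Hence there is $\zeta>\xi$ such that
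$|\phi(\gamma)|\le\eps$ for all $\phi\in\Phi_\zeta$ and $\gamma\in t_\xi$.

We check that $p_\xi\cup p_\zeta$ is $\eps$-free. Let $s\in p_\zeta$, $s'=s^{\xi,j}$,
$\phi\in\Phi(s,\eps)$ and $s'_i\ne s_i$. If $(j,i)\in J$, then $s'_i\in t_\xi$ and so
$|\phi(s'_i)|\le\eps$. Otherwise $s'_i=s^{\zeta,j}_i$, and the same inequality holds because
$p_\zeta$ is $\eps$-free. The case $s\in p_\xi$, $s'\in p_\zeta$ is analogous, as the members of
$\Phi_\xi$ vanish on~$t_\zeta$. Thus $p_\xi$ and $p_\zeta$ are compatible.
\end{proof}

\begin{cor}
The statement ``every WLD space of density $\omega_1$ Lipschitz embeds into $\ell_\infty$'' is
independent of ZFC.
\end{cor}
\begin{proof}
By Theorem~\ref{wld} it fails under CH. By Theorem~\ref{ma} it holds under Martin's axiom together
with $\con>\omega_1$.
\end{proof}

\subsection{Remaining questions}

\begin{enumerate}
\item[(A)] Is there a linear characterization of the WLD spaces that Lipschitz embed
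into~$\ell_\infty$? Does every such space embed with distortion~$3$?

\item[(B)] We made no attempt to optimize the constant in Theorem~\ref{czero}. What is its best
value for $k=1$? Must it grow linearly with~$k$?
\end{enumerate}

\end{document}
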